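\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ab}{\operatorname{ab}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[The local limit theorem with relative error]{The local limit theorem on nilpotent Lie groups with relative error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local limit theorem for centered random walks on a connected, simply connected nilpotent Lie group is extended to large deviations. Under Cram\'er's condition and an exponential moment, the law of the $N$th step, smoothed at an exponentially small scale, equals the heat kernel times $\exp(O(N^{-1/2}+|x|^3/N^2))$ for all $|x|\le cN$. The ratio therefore tends to 1 for $|x|=o(N^{2/3})$. This range is optimal; the theorems of Hough and of B\'enard--Breuillard reach $|x|\ll\sqrt{N\log N}$. Weaker moment conditions, walks which share higher moments, and walks without Cram\'er's condition are also treated.
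\end{abstract}

\maketitle

\section{Introduction}

Consider a centered probability measure $\mu$ on a connected, simply connected nilpotent Lie group $G$ of homogeneous dimension $D$, and let $u_t$ be the associated heat kernel. Building on work of Alexopoulos \cite{A02a}, Breuillard \cite{B05} and Diaconis--Hough \cite{DH21}, Hough \cite{H19} showed that, under Cram\'er's condition and with a number of moments depending on $A$ and $D$,
\begin{equation}\label{hough}
\langle L_gR_hf,\mu^{*N}\rangle=\langle L_gR_hf,u_N\rangle+O\left(\|f\|_1N^{-\frac{D+1}{2}}\right)+O_{A,f}\left(N^{-A}\right).
\end{equation}
Here $f\in C_c(G)$ is Lipschitz and $L_gR_hf(x)=f(gxh)$. Write $|x|$ for the distance from $x$ to the identity in a left invariant Riemannian metric. Since $u_N$ has Gaussian decay, the main term of (\ref{hough}) exceeds the error only for $|x|\ll\sqrt{N\log N}$. B\'enard and Breuillard \cite{BB25b} removed Cram\'er's condition, and their ratio limit theorem has the same range. This article proves a local limit theorem with a multiplicative error, valid up to distance $cN$.

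Fix a smooth, even probability density on the Lie algebra, supported in the ball of radius $\frac12$. Given $\gamma>0$, contract it by the factor $e^{-\gamma N}$ and push it to $G$ by the exponential map, obtaining a probability density $\varsigma_N$. Put
\begin{equation}
\sigma_N=\varsigma_N*\varsigma_N,\qquad p_N=\sigma_N*\mu^{*N}.
\end{equation}
Thus $p_N$ is the density of the walk smoothed at scale $e^{-\gamma N}$. Let $\omega:[0,\infty)\to[0,\infty)$ be concave and non-decreasing with $\omega(0)=0$, the choice $\omega=0$ being allowed, and define the zone
\begin{equation}
\cZ_N(c)=\left\{x\in G:\ |x|^2\le N\left(1+c\,\omega(|x|)\right)\right\}.
\end{equation}

\begin{theorem}\label{main_theorem}
Let $\mu$ be a Borel probability measure on $G$, with image $\mu_{\ab}$ in $G_{\ab}=G/[G,G]$. Assume the following.
\begin{enumerate}
\item[i.] (Centered) $\mu_{\ab}$ has mean zero.
\item[ii.] (Cram\'er) $\limsup_{\xi\to\infty}|\hat\mu_{\ab}(\xi)|<1$.
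\item[iii.] (Moment) $\int(1+|x|)^3e^{\omega(|x|)}d\mu(x)<\infty$.
\end{enumerate}
For each sufficiently small $\gamma>0$ there is $c>0$ such that, for all large $N$,
\begin{equation}\label{relative}
p_N(x)=u_N(x)\exp\left(O\left(\frac1{\sqrt N}+\frac{|x|^3}{N^2}\right)\right),\qquad x\in\cZ_N(c).
\end{equation}
Moreover, for all Lipschitz $f\in C_c(G)$, uniformly in $g,h\in G$,
\begin{equation}\label{additive}
\langle L_gR_hf,\mu^{*N}\rangle=\langle L_gR_hf,p_N\rangle+O_f\left(e^{-cN}\right),\qquad \|p_N-u_N\|_\infty=O\left(N^{-\frac{D+1}2}\right).
\end{equation}
\end{theorem}

The estimates (\ref{additive}), with $\omega=0$, contain (\ref{hough}). The main assertion is (\ref{relative}). If $\int e^{a|x|^\beta}d\mu<\infty$ for some $a>0$ and $0<\beta\le1$, it holds for
\begin{equation}\label{linnik}
|x|\le cN^{\frac1{2-\beta}},
\end{equation}
which is the range $|x|\le cN$ when $\beta=1$. When $\beta\ge\frac12$ and $f\ge0$ is non-zero, it follows that
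\[
\frac{\langle L_gR_hf,\mu^{*N}\rangle}{\langle L_gR_hf,u_N\rangle}\to1
\]
for all translates supported within distance $o(N^{2/3})$ of the identity. This appears to be new even for smooth, compactly supported densities on the Heisenberg group.

Section \ref{sharpness_section} shows that the theorem is sharp on every $G$ in three respects. The range $o(N^{2/3})$ cannot be enlarged, the moment condition giving (\ref{linnik}) is necessary, and the smoothing scale cannot in general be taken smaller than exponential.

Beyond $N^{2/3}$, the density of a walk on $\bR$ is described by the Cram\'er series, whose successive terms involve successive moments. The next theorem gives the same dependence on moments for $G$.

\begin{theorem}\label{series_theorem}
Let $\mu$ and $\mu'$ satisfy i.--iii.\ and have finite moments of all orders. Suppose that their moments of homogeneous degree at most $k$ agree, where $k\ge2$. For each sufficiently small $\gamma>0$ there is $c>0$ such that, for all large $N$, their smoothed densities satisfy
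\begin{equation}
p_N(x)=p_N'(x)\exp\left(O\left(N^{-\frac{k-1}2}+\frac{|x|^{k+1}}{N^k}\right)\right),\qquad x\in\cZ_N(c).
\end{equation}
\end{theorem}

Hence, given an exponential moment, the first $k$ moments determine the asymptotic of $p_N(x)$ for $|x|=o(N^{k/(k+1)})$. For a fixed test function, Cram\'er's condition may be dropped.

\begin{theorem}\label{nonlattice_theorem}
Let $\mu$ satisfy i.\ and iii., have finite moments of all orders, and satisfy $|\hat\mu_{\ab}(\xi)|<1$ for $\xi\ne0$. Let $\alpha\in C_c(G)$ be a probability density. There is $c>0$ such that, as $N\to\infty$, uniformly in $x\in\cZ_N(c)$,
\begin{equation}
\alpha*\mu^{*N}(x)=u_N(x)\exp\left(o(1)+O\left(\frac{|x|^3}{N^2}\right)\right).
\end{equation}
\end{theorem}

\subsection{Discussion of method, and possible extensions}
On $\bR^d$, theorems of this kind are proved by tilting $\mu$ with an exponential. Positive characters of $G$ are trivial on $[G,G]$, so tilting does not reach a general point $x$. Instead, the walk is cut into $n\asymp1+|x|^2/N$ blocks of length $\tau\asymp N/n$. To reach $x$, each block need only travel its typical distance $\sqrt\tau$. A weighted local limit theorem replaces one block by the heat kernel, with an error of relative size $\tau^{-1/2}$ which is dominated by heat kernels at slightly later times. Adding one block of time changes the value at $x$ by at most a bounded factor. The errors therefore compound to $\exp(O(n\tau^{-1/2}))$, which is (\ref{relative}).

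Several ingredients have antecedents. The bounded factor is obtained by a count of good blocks in the spirit of Kesten's ratio argument \cite{K63}. Cram\'er's condition is passed to the center by iterated commutators, as in \cite{H19}. The use of representations to prove mixing in $L^1$ follows Guivarc'h \cite{G73}. The weighted local limit theorem combines Lindeberg replacement with an induction of the type used in Bergstr\"om's composition method.

Theorem \ref{nonlattice_theorem} permits translation on one side only, and its two-sided form is not treated here. Nor are non-centered walks, for which the limiting density may vanish on an open set \cite{BB25a}.

\subsection{Historical review}
On the line, relative estimates in the range $o(N^{2/3})$ and beyond are due to Cram\'er, their local form to Richter \cite{R57}, and the ranges (\ref{linnik}) to Linnik; see \cite{IL71}. On groups of polynomial growth, Alexopoulos \cite{A02a}, \cite{A02b} proved two-sided Gaussian bounds for densities and for discrete walks. These determine the ratio to the heat kernel up to $\exp(O(1+|x|^2/N))$. Large and moderate deviation principles in the nilpotent setting, which give the leading term of the logarithm of a probability, appear in \cite{BC99}, \cite{N19} and \cite{GMMW22}, and concentration inequalities for singular measures in \cite{BTZ26}. For random isometries of Euclidean space, a local limit theorem at exponentially small scales was derived from a spectral gap by Lindenstrauss and Varj\'u \cite{LV16}.

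\section*{Notation and conventions}
The group $G$ has dimension $q$, step $s$ and lower central series $G=G_1\supset\cdots\supset G_s$, with Lie algebras $\fg_i$. The closed ball of radius $r$ about the identity is $B(r)$, and $\delta_g$ is the point mass at $g$. Characters of a vector group are written $e_\xi(z)=e^{2\pi i\xi\cdot z}$.

From now on \emph{convolution is written as multiplication}, so that $\mu^N=\mu^{*N}$ and $f\nu(x)=\int f(xy^{-1})d\nu(y)$. Products and powers involving the weights $V,W$ or indicator functions are pointwise. The image of $\nu$ under inversion is $\check\nu$. The total variation of a measure $\beta$ is $\|\beta\|_1$, and $\|\beta\|_{\op}$ is the norm of convolution by $\beta$ on $L^2(G)$, which is the same on either side.

The letters $c,C$ denote positive constants which may change from line to line. These, and the constants in $O(\cdot)$ and $\ll$, may depend on the data fixed in the theorems.

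\section{Nilpotent Lie groups}
The geometric facts used here may be found in \cite{G73} and \cite{VSC92}. Choose subspaces $\fa_i$ with $\fg_i=\fa_i\oplus\fg_{i+1}$, and a basis $\{X_{i,j}\}_j$ of each $\fa_i$. Write $\log x=\sum_ix^{(i)}=\sum_{i,j}x^{(i,j)}X_{i,j}$, and give $x^{(i,j)}$ homogeneous degree $i$. One has $|x^{-1}|=|x|$, $|xy|\le|x|+|y|$, and
\begin{equation}
1+|x|\asymp1+\max_i\|x^{(i)}\|^{1/i},\qquad\meas B(r)\asymp r^D\quad(r\ge1).
\end{equation}
The component of $\Ad(y)X$ in $\fa_i$ is $O((1+|y|)^{i-1}\|X\|)$.

Let $\nabla^jf$ denote the collection of derivatives of $f$ along words of length $j$ in the left invariant fields $X_{i,l}$. An element of $\fg_i$ is a sum of $i$-fold brackets, and so is a linear combination of words of length $i$.

\subsection{The heat kernel}
In this section $\mu$ satisfies i.\ and iii., and $\mu_{\ab}$ has non-degenerate covariance. The heat kernel $u_t$ is the density at time $t$ of the diffusion started at $\id$ with generator
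\[
\frac12\sum_{i,j}\left(\int x^{(1,i)}x^{(1,j)}d\mu\right)X_{1,i}X_{1,j}+\sum_i\left(\int x^{(2,i)}d\mu\right)X_{2,i}.
\]
This operator sends a polynomial $P$ of homogeneous degree at most 2 to the constant $\int P\,d\mu-P(\id)$. Hence $\mu-u_1$ annihilates all such polynomials. By Alexopoulos' estimates for centered sub-Laplacians on nilpotent groups \cite{A02c}, for $t\ge1$ and $j\ge0$,
\begin{equation}\label{gaussian}
u_t(x)\gg t^{-\frac D2}e^{-C|x|^2/t},\qquad|\nabla^ju_t(x)|\ll_jt^{-\frac{D+j}2}e^{-c(j)|x|^2/t}.
\end{equation}
Since $\check u_t$ is the heat kernel of $\check\mu$, the same bounds hold for right invariant derivatives.

\subsection{Weights and Taylor expansion}
A \emph{weight} is a function $W(x)=e^{w(|x|)}$ with $w$ concave, non-decreasing and $w(0)=0$. Then $W(xy)\le W(x)W(y)$. Set $\|f\|_{p,W}=\|Wf\|_p$ and $\|\beta\|_{1,W}=\int Wd|\beta|$, so that
\[
\|f\beta\|_{p,W},\ \|\beta f\|_{p,W}\le\|f\|_{p,W}\|\beta\|_{1,W}.
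\]

\begin{lemma}\label{taylor_lemma}
Let $r\ge1$, let $W$ be a weight with $w(t)\le Mt/r$, and let $\|\cdot\|$ be one of the norms $\|\cdot\|_{1,W}$, $\|\cdot\|_{\infty,W}$, $\|\cdot\|_{\infty,1/W}$. Let $\beta$ be a signed measure which annihilates the polynomials of homogeneous degree at most $k$, where $k\ge0$. If $\|\nabla^jf\|\le r^{-j}$ for $0\le j\le s(k+1)$, then
\[
\|f\beta\|\ll_{k,M}r^{-k-1}\int(1+|y|)^{k+1}W(y)\,d|\beta|(y).
\]
The same holds for $\beta f$, with right invariant derivatives.
\end{lemma}

\begin{proof}
Translation by $y$ has norm at most $W(y)$. Write $Y=\log y=\sum Y_i$ with $Y_i\in\fa_i$, and put $v=(1+|y|)/r$. Then $\|Y_{i_1}\cdots Y_{i_j}f\|\ll v^{i_1+\cdots+i_j}$ for $j\le k+1$. In Taylor's formula
\[
f(xy)=\sum_{j\le k}\frac{Y^jf(x)}{j!}+\frac1{k!}\int_0^1(1-t)^k\,Y^{k+1}f(x\exp tY)\,dt,
\]
expand the powers of $Y$, and let $T_yf$ collect the terms with $i_1+\cdots+i_j\le k$. This is a polynomial in $y$ of homogeneous degree at most $k$. If $|y|\le r$, then $v\le2$ and $W(\exp tY)\ll_M1$, so that
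\[
\|f(\cdot\,y)-T_yf\|\ll v^{k+1}W(y).
\]
If $|y|>r$, the two terms on the left obey this bound separately. Integrate against $\check\beta$. The last claim follows by inversion.
\end{proof}

\subsection{Estimates of moments}
Fix $Q=6sq+2$. For $\tau\ge1$, call a weight $W$ an \emph{$(M,\tau)$-weight} if
\begin{equation}
w(t)\le\frac{Mt}{\sqrt\tau},\qquad\int(1+|x|)^3W^Qd\mu\le M.
\end{equation}
Such a weight is also a $(2M,\tau')$-weight for $1\le\tau'\le4\tau$. In estimates involving these weights, \emph{constants may depend on $M$, but not otherwise on $W$, and not on $\tau$}. For $M$ large, $W=1$ is an $(M,\tau)$-weight for every $\tau$. If $\mu$ has all moments and $W^2$ is an $(M,\tau)$-weight, then by Cauchy--Schwarz
\begin{equation}\label{polynomial_weight}
\left(1+|x|/\sqrt\tau\right)^lW\quad\text{is an $(O_{l}(1),\tau)$-weight for each $l\ge0$.}
\end{equation}

\begin{lemma}\label{moment_lemma}
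Let $W$ be an $(M,\tau)$-weight. For all $j\ge0$,
\begin{equation}\label{moment_bound}
\int W^Qd\mu^j\ll e^{Cj/\tau},\qquad\int(1+|x|)^2W^Qd\mu^j\ll(1+j)^2e^{Cj/\tau}.
\end{equation}
For $2\le j\le\tau$, the function $\Gamma_j=u_{j-1}(\mu-u_1)$ satisfies
\begin{equation}\label{gamma_bound}
\|\Gamma_j\|_{1,W}\ll j^{-\frac32},\qquad\|\Gamma_j\|_{\infty,W}\ll j^{-\frac{D+3}2},
\end{equation}
and so does $(\mu-u_1)u_{j-1}$.
\end{lemma}

\begin{proof}
Let $F(x)=\int W^Q(xy^{-1})u_\tau(y)dy$. By (\ref{gaussian}), $F\asymp W^Q$ and $|\nabla^jF|\ll_j\tau^{-j/2}W^Q$. Apply Lemma \ref{taylor_lemma} with the norm $\|\cdot\|_{\infty,1/W^Q}$, $\beta=\mu-\delta_{\id}$ and $k=1$, to get $F\mu\le(1+C/\tau)F$. Iterating and evaluating at $\id$ gives the first bound. The second follows from the first, using $|x_1\cdots x_j|^2\le j\sum|x_i|^2$ and splitting the weight before and after $x_i$. The remaining bounds are Lemma \ref{taylor_lemma} with $k=2$.
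\end{proof}

\section{The Cram\'er condition}
Throughout this section $\mu$ satisfies i.--iii. Condition ii.\ implies that $|\hat\mu_{\ab}|$ is bounded away from 1 outside each neighborhood of 0. The Fourier transform along the central subgroup $G_s$ decomposes the left regular representation as $\int\pi_\xi\,d\xi$. Here $\pi_\xi$ acts by left translation on the functions $F$ which satisfy $F(xz)=e_{-\xi}(z)F(x)$ for $z\in G_s$ and are square integrable modulo $G_s$. In particular, $\pi_0$ is the regular representation of $G/G_s$.

\begin{lemma}\label{gap_lemma}
For each $a>0$, $\sup_{\|\xi\|\ge a}\|\pi_\xi(\mu)\|<1$.
\end{lemma}

\begin{proof}
Suppose that $\|\pi_{\xi_n}(\mu)v_n\|\to1$, with $\|v_n\|=1$ and $\|\xi_n\|\ge a$. Put $\nu=\check\mu\mu$. Then $\int\|\pi_{\xi_n}(g)v_n-v_n\|^2d\nu(g)\to0$. Let $g_1,\dots,g_s$ be independent with law $\nu$, and let $z=[\cdots[g_1,g_2],\cdots,g_s]\in G_s$. The displacement of $v_n$ is subadditive in $g$ and invariant under inversion. Hence $e_{\xi_n}(z)\to1$ in probability. Pass to a subsequence along which this holds almost surely and $\xi_n/\|\xi_n\|\to\xi$.

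Now $z=b(g_1,\dots,g_s)$, where $b$ is a multilinear map on $G_{\ab}$ whose values span $G_s$. Since $\supp\nu_{\ab}$ spans $G_{\ab}$, the linear form $\xi\cdot b(g_1,\dots,g_{s-1},\cdot)$ is non-zero with positive probability. By Fubini, one may fix such $g_1,\dots,g_{s-1}$ for which $e_{\xi_n}(z)\to1$ for almost every $g_s$. The forms $\eta_n=\xi_n\cdot b(g_1,\dots,g_{s-1},\cdot)$ eventually stay away from 0, while $|\hat\mu_{\ab}(\eta_n)|^2=\hat\nu_{\ab}(\eta_n)\to1$. This contradicts ii.
\end{proof}

\begin{lemma}\label{mixing_lemma}
If $f\in L^1(G)$ has integral 0, then $\|f\mu^N\|_1\to0$.
\end{lemma}

\begin{proof}
Let $J$ be the closed subspace of those $f\in L^1(G)$ with $\|f\mu^N\|_1\to0$. Take $f\in C_c(G)$, and $\zeta\in L^1(G_s)$ with $\hat\zeta$ vanishing near 0. By Lemma \ref{gap_lemma}, $\|\zeta f\mu^N\|_2$ decays exponentially. The $L^1$ norm of $\zeta f\mu^N$ outside $B(N^2)$ tends to 0 by Markov's inequality. Cauchy--Schwarz on $B(N^2)$ then gives $\zeta f\in J$. By density, $\zeta f\in J$ for all $f\in L^1(G)$ and all $\zeta\in L^1(G_s)$ of integral 0.

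Let $\zeta_R$ be the uniform density on the Euclidean ball of radius $R$ in $G_s$. Since $\zeta_Rf\to f$ as $R\to0$, one has $f-\zeta_Rf\in J$ for every $R$. As $R\to\infty$, $\|\zeta_Rf\|_1\to\|\bar f\|_1$, where the bar denotes push-forward to $G/G_s$. Thus $\lim_N\|f\mu^N\|_1\le\|\bar f\|_1$. Replacing $f$ with $f\mu^j$ bounds the limit by $\|\bar f\bar\mu^j\|_1$. When $\int f=0$, this vanishes if $s=1$, and tends to 0 by induction if $s>1$.
\end{proof}

\begin{lemma}\label{essential_lemma}
For each $\epsilon>0$ there are $m\ge1$ and a neighborhood $U$ of $\id$ such that $\|(\delta_g-\delta_{\id})\mu^m\|_{\op}\le\epsilon$ for all $g\in U$.
\end{lemma}

\begin{proof}
First, given a compact set $S\subset G$ and $\epsilon>0$, there is $a>0$ such that
\begin{equation}\label{semicontinuity}
\|\pi_\xi(\beta)\|\le\|\pi_0(\beta)\|+2\epsilon\|\beta\|_1\qquad(\|\xi\|\le a,\ \supp\beta\subset S).
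\end{equation}
To see this, use amenability to choose a compact $\Omega\subset G/G_s$ for which $\chi(g)=\meas(g\Omega\cap\Omega)/\meas(\Omega)$ is at least $1-\epsilon$ on $S$. For $y\in G/G_s$, let $\Pi_y$ be multiplication by the indicator of $\Omega y$. Then
\[
\frac1{\meas\Omega}\int\Pi_y\pi_\xi(g)\Pi_y\,dy=\chi(g)\pi_\xi(g),\qquad\frac1{\meas\Omega}\int\|\Pi_yF\|^2dy=\|F\|^2.
\]
Right translations commute with $\pi_\xi$, so $\|\Pi_y\pi_\xi(\beta)\Pi_y\|$ does not depend on $y$. By Cauchy--Schwarz,
\[
\|\pi_\xi(\beta)\|\le\|\Pi_{\id}\pi_\xi(\beta)\Pi_{\id}\|+\epsilon\|\beta\|_1.
\]
A continuous section of $G\to G/G_s$ realizes $\pi_\xi(g)$ as $e_\xi(z(g,\cdot))\pi_0(g)$, with $z$ continuous and $G_s$-valued. As $z$ is bounded on $S\times\Omega$, (\ref{semicontinuity}) follows.

Now put $\beta_g=(\delta_g-\delta_{\id})\mu^m$. By induction on $s$, there are $m$ and a compact neighborhood $U$ with $\|\pi_0(\beta_g)\|\le\epsilon/2$ on $U$; for $s=1$ this is trivial. The measures $\beta_g$, $g\in U$, are uniformly tight. Hence (\ref{semicontinuity}) gives $a>0$ with $\|\pi_\xi(\beta_g)\|\le\epsilon$ for $\|\xi\|\le a$. Increasing $m$ preserves this bound and, by Lemma \ref{gap_lemma}, extends it to all $\xi$.
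\end{proof}

\begin{lemma}\label{decomposition_lemma}
There are $c_1>0$ and decompositions $\mu^N=P_N+\Theta_N$, in which $\|\Theta_N\|_{\op}\ll e^{-c_1N}$ and $P_N$ is a bounded function satisfying
\[
\|(\delta_g-\delta_{\id})P_N\|_\infty+\|P_N(\delta_g-\delta_{\id})\|_\infty\ll|g|^{\frac1{2s}},\qquad|g|\le1.
\]
\end{lemma}

\begin{proof}
Take $m$ and $U$ from Lemma \ref{essential_lemma} with $\epsilon=\frac14$, and a smooth probability density $\sigma$ with compact support in $U$. Put $\rho=\sigma\mu^m$ and $\kappa=\mu^m-\rho$, so that $\|\kappa\|_{\op}\le\frac14$ and $\|\kappa\|_1\le2$. Write $N=mn+l$ with $0\le l<m$, and expand $(\rho+\kappa)^n\mu^l$. Let $\Theta_N$ be the sum of the words with at most one factor $\rho$. Its operator norm is at most $(n+1)4^{1-n}$. Sorting the other words by their first and last $\rho$ gives
\[
P_N=\sum_{i+j\le n-2}(\kappa^i\rho)\,\mu^{m(n-2-i-j)}\,(\rho\kappa^j\mu^l).
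\]
The outer factors have $L^2$ norms $O(4^{-i})$ and $O(4^{-j})$, so $P_N$ is bounded.

The function $(\delta_g-\delta_{\id})\delta_x\sigma=\delta_x(\delta_{x^{-1}gx}-\delta_{\id})\sigma$ has $L^2$ norm
\[
\ll\min\left(1,|g|(1+|x|)^s\right)\le|g|^{1/s}(1+|x|).
\]
Integrating against $|\kappa^i|$ yields $\|(\delta_g-\delta_{\id})\kappa^i\rho\|_2\ll|g|^{1/s}(1+i)2^i$. The geometric mean of this bound and $O(4^{-i})$ is $O(|g|^{1/(2s)}(1+i)2^{-i/2})$, which is summable in $i$. Translation on the right is handled in the same way, using the last factor.
\end{proof}

From now on, fix $0<\gamma\le c_1/(3q+1)$, and write
\[
\Delta_N=p_N-p_{N-1}\mu=(\sigma_N-\sigma_{N-1})\mu^N.
\]
The next lemma shows that the smoothing may be inserted, moved or changed at exponentially small cost.

\begin{lemma}\label{smoothing_lemma}
There is $c_2>0$ with the following property. Let $W$ be an $(M,\tau)$-weight, $N\ge2$ and $N-1\le i\le3N$. Let $f=\sigma_j\nu$ or $f=u_j\nu$, where $2\le j\le3N$ and $\nu$ is a probability measure with $\|\nu\|_{1,W^Q}=O(1)$. Then each of
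\[
(\sigma_i-\sigma_N)\mu^N,\qquad p_N-\mu^N\sigma_N,\qquad f(\mu^N-p_N)
\]
is $O(e^{-c_2N+CN/\tau})$ in the norm $\|\cdot\|_{\infty,W}$. The same bound holds for $\int(1+|x|)W|\Delta_N|\,dx$.
\end{lemma}

\begin{proof}
Let $F$ be one of the three functions, and substitute $\mu^N=P_N+\Theta_N$. The contribution of $P_N$ to $\|F\|_\infty$ is $O(e^{-\gamma N/(2s)})$. Each of $\sigma_i,\sigma_N,\sigma_j,u_j$ is a convolution of two functions whose $L^2$ norms have product $O(e^{3q\gamma N})$. Thus $\Theta_N$ contributes $O(e^{3q\gamma N-c_1N})=O(e^{-\gamma N})$. On the other hand, (\ref{gaussian}) and (\ref{moment_bound}) give $\|F\|_{\infty,W^Q}\ll e^{3q\gamma N+CN/\tau}$. The first claim follows from
\[
\|F\|_{\infty,W}\le\|F\|_\infty^{1-1/Q}\|F\|_{\infty,W^Q}^{1/Q},\qquad\frac{Q-1}{2s}>3q.
\]
For the last claim, split the integral at $|x|=R$. By (\ref{moment_bound}) it is $\ll R^{D+1}\|\Delta_N\|_{\infty,W}+R^{-1}N^2e^{CN/\tau}$. Take $R=e^{cN}$ with $c$ small, and decrease $c_2$.
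\end{proof}

Since $p_{j+N}-p_j\mu^N=\sum_{j<i\le j+N}\Delta_i\mu^{j+N-i}$, it follows that for an $(M,N)$-weight $W$ and $\max(2,N/2)\le j\le2N$,
\begin{equation}\label{semigroup}
\|p_{j+N}-p_j\mu^N\|_{\infty,W}+\|p_{j+N}-p_jp_N\|_{\infty,W}\ll e^{-cN}.
\end{equation}

\section{Weighted local limit theorems}
This section provides the estimate for a single block in each of the three theorems.

\begin{lemma}\label{block_lemma}
If $\mu$ satisfies i.--iii.\ and $W$ is an $(M,N)$-weight, then
\[
\|p_N-u_N\|_{\infty,W}\ll N^{-\frac{D+1}2}.
\]
\end{lemma}

\begin{proof}
Put $d_N=p_N-u_N$, so that $d_j-d_{j-1}\mu=\Delta_j+\Gamma_j$. For $2\le T\le N$,
\begin{equation}\label{duhamel}
d_N=\sum_{j=T}^Nb_j\mu^{N-j},\qquad b_T=d_T,\qquad b_j=\Delta_j+\Gamma_j\quad(j>T).
\end{equation}
Lemmas \ref{moment_lemma}, \ref{mixing_lemma} and \ref{smoothing_lemma} give $\limsup_N\|d_N\|_1\ll T^{-1/2}$. Hence $\|d_N\|_1\to0$.

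Now fix an $(M,\tau)$-weight $W$, and consider only times at most $\tau$. By Cauchy--Schwarz and (\ref{moment_bound}),
\[
\|d_T\|_{1,W}\le\|d_T\|_1^{1/2}\|d_T\|_{1,W^2}^{1/2}\ll\|d_T\|_1^{1/2}.
\]
So for each $\theta>0$ there is $T=T(\theta,M)$ such that
\begin{equation}\label{contraction}
\sum_{T\le j\le\tau}\|b_j\|_{1,W}\le\theta.
\end{equation}

Let $2T\le N\le\tau$, and estimate (\ref{duhamel}) in $\|\cdot\|_{\infty,W}$. Each term with $j>N/2$ is $O(N^{-(D+3)/2})$. For $j\le N/2$, Lemma \ref{smoothing_lemma} gives
\begin{equation}\label{insertion}
b_j\mu^{N-j}=b_jp_{N-j}+O(e^{-cN})=b_jd_{N-j}+b_ju_{N-j}+O(e^{-cN}).
\end{equation}
By Lemma \ref{moment_lemma}, $\Gamma_ju_{N-j}=u_{j-1}(\mu-u_1)u_{N-j}=O(N^{-(D+3)/2})$. The functions $d_T$ and $\Delta_j$ have integral 0, so Lemma \ref{taylor_lemma} with $k=0$ gives
\[
d_Tu_{N-T}=O_T\left(N^{-\frac{D+1}2}\right),\qquad\Delta_ju_{N-j}=O\left(e^{-c_2j}N^{-\frac{D+1}2}\right).
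\]
Therefore $y_N=N^{(D+1)/2}\|d_N\|_{\infty,W}$ satisfies
\[
y_N\le O_T(1)+2^{\frac{D+1}2}\theta\max_{j<N}y_j.
\]
Also $y_N\ll_T1$ for $N<2T$. With $\theta=2^{-(D+3)/2}$, induction shows that $y_N\ll1$ for all $N\le\tau$.
\end{proof}

\begin{lemma}\label{higher_lemma}
In the setting of Theorem \ref{series_theorem}, let $W^2$ be an $(M,N)$-weight for both measures. Then $\|p_N-p_N'\|_{\infty,W}\ll N^{-\frac{D+k-1}2}$.
\end{lemma}

\begin{proof}
All estimates are in $\|\cdot\|_{\infty,W}$. Put $\beta=\mu-\mu'$ and $N'=\lfloor N/2\rfloor$. A left invariant field satisfies $X(f\delta_y)=((\Ad(y)X)f)\delta_y$. Hence
\[
\|\nabla^j(u_{N'}\delta_y)\|_{\infty,W}\ll_jN^{-\frac{D+j}2}\left(1+|y|/\sqrt N\right)^{sj}W(y).
\]
Integrate against $\mu^{N-N'}$, using (\ref{polynomial_weight}) and (\ref{moment_bound}). Lemma \ref{taylor_lemma} then shows that $u_{N'}\mu^{N-N'}\beta=O(N^{-(D+k+1)/2})$. By (\ref{semigroup}), (\ref{duhamel}) at time $N'$, and (\ref{insertion}),
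\[
p_N\beta=u_{N'}\mu^{N-N'}\beta+\sum_{T\le j\le N'}b_jp_{N-j}\beta+O(e^{-cN}).
\]
Take $\theta=2^{-(D+k+3)/2}$ in (\ref{contraction}). The induction in Lemma \ref{block_lemma} now gives $p_N\beta=O(N^{-(D+k+1)/2})$. Applied to $\check\mu'$ and $\check\beta$, this gives the same bound for $\beta\mu'^N\sigma_N$, and so, by Lemma \ref{smoothing_lemma}, for $\beta p_N'$.

Finally, write
\[
p_N-p_N'=\sum_{j=0}^{N-1}\sigma_N\mu^j\beta\mu'^{\,N-1-j}.
\]
If $j\ge N/2$, replace $\sigma_N\mu^j$ with $p_j$. Otherwise replace $\mu'^{\,N-1-j}$ with $p'_{N-1-j}$. By Lemma \ref{smoothing_lemma} this costs $O(e^{-cN})$, and each of the $N$ terms is then $O(N^{-(D+k+1)/2})$.
\end{proof}

\begin{lemma}\label{nonlattice_lemma}
In the setting of Theorem \ref{nonlattice_theorem}, $\|\alpha\mu^N-u_N\|_{\infty,W}=o(N^{-\frac D2})$, uniformly over $W$ such that $W^4$ is an $(M,N)$-weight.
\end{lemma}

\begin{proof}
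Theorem 1.2 of \cite{BB25b} includes the following statement. If $\mu$ is centered, $\mu_{\ab}$ is non-lattice and $\mu$ has a moment of order greater than $D+2$, then for $f\in C_c(G)$, uniformly in $h\in G$,
\[
\langle R_hf,\mu^N\rangle=\langle R_hf,\nu_N\rangle+o(N^{-D/2}).
\]
Here $\nu_N$ is the dilated limit law, which depends only on the moments of homogeneous degree at most 2. Apply this to $\mu$ and to $u_1$, with $f=\check\alpha$. Since $\|\alpha u_N-u_N\|_\infty\ll N^{-(D+1)/2}$, the lemma follows for $W=1$. By interpolation, it remains to show that $\|\alpha\mu^N\|_{\infty,V}\ll N^{-D/2}$, where $V=W^2$.

Let $V^2$ be an $(M,\tau)$-weight and $2\le T\le j\le\tau$. Put
\[
F_j(x)=j^{-D/2}\left(1+|x|/\sqrt j\right)^{-D-1}V(x)^{-1}.
\]
Then $\|F_j\|_{1,V}\ll1$, and $|\Gamma_j|\ll j^{-3/2}F_j$ by (\ref{polynomial_weight}) and (\ref{gamma_bound}). Since $u_T$ has mass $\gg1$ in $B(\sqrt j)$, also $F_j\ll F_ju_T$, with a constant independent of $T$. For $T\le N\le\tau$ let
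\[
v_N=u_T\mu^{N-T}=u_N+\sum_{T<j\le N}\Gamma_j\mu^{N-j}.
\]
For $j\le N/2$ use $|\Gamma_j\mu^{N-j}|\ll j^{-3/2}F_jv_{N-j+T}$, and for $j>N/2$ use (\ref{gamma_bound}). Then $y_N=N^{D/2}\|v_N\|_{\infty,V}$ satisfies $y_N\le C+CT^{-1/2}\max_{T\le i<N}y_i$. So $y_N\ll1$ if $T$ is a large constant. As $\alpha\ll u_T$, one has $\alpha\mu^N\ll v_{N+T}$, which completes the proof.
\end{proof}

\section{Convolution powers far from the identity}
Let $\tau\ge1$ and $r=\sqrt\tau$. In this section $\varphi$ and $\psi$ are continuous probability densities such that, for some $t\in[\tau,2\tau]$,
\begin{equation}\label{near_gaussian}
\|\varphi-u_\tau\|_\infty\le\epsilon_0r^{-D},\qquad\|\psi-u_t\|_\infty\le\epsilon_0r^{-D}.
\end{equation}
Write $\Phi_m=\psi\varphi^m$ for $m\ge0$.

\begin{lemma}\label{harnack_lemma}
There are $\epsilon_0>0$ and $A\ge2$, depending only on $G$ and the heat kernel, such that (\ref{near_gaussian}) implies, for $m\ge1$ and $|x|\le6mr$,
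\[
\min\left(\varphi^m(x),\Phi_m(x)\right)\ge A^{-m}r^{-D},\qquad\Phi_{m+1}(x)\le A\,\Phi_m(x).
\]
\end{lemma}

\begin{proof}
For small $\epsilon_0$, both $\varphi$ and $\psi$ are $\gg r^{-D}$ on $B(8r)$. Restrict the partial products in the convolution to balls of radius $r$ about equally spaced points on a geodesic from $\id$ to $x$. This gives the lower bounds, with a constant $A_1$ which does not change if $\epsilon_0$ is decreased.

Given $\theta>0$, choose $R$ so that $u_{2\tau}$ has mass at most $\theta/2$ outside $B(Rr)$. Split $\varphi^2=\varphi_{\rm in}+\varphi_{\rm out}$ into its parts inside and outside this ball. Since $\|\varphi^2-u_{2\tau}\|_\infty\le2\epsilon_0r^{-D}$, for $\epsilon_0$ small in terms of $\theta$ and $R$ one has
\[
\|\varphi_{\rm out}\|_1\le\theta,\qquad\varphi_{\rm in}\le C_R\,\varphi.
\]
Write $m+1=2l+i$ with $i\in\{0,1\}$, and expand $\Phi_{m+1}=\psi\varphi^i(\varphi_{\rm in}+\varphi_{\rm out})^l$. The words with at least $l/2$ factors $\varphi_{\rm out}$ contribute at most $\|\psi\|_\infty(2\sqrt\theta)^l$. As $m+1\le3l$, for a small constant $\theta$ this is at most $\frac12A_1^{-m-1}r^{-D}\le\frac12\Phi_{m+1}(x)$. Every other word has more than $l/2$ factors $\varphi_{\rm in}$, so the sum of these words is at most
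\[
\frac2l\sum_{j=1}^l\psi\varphi^{i+2(j-1)}\varphi_{\rm in}\,\varphi^{2(l-j)}\le2C_R\Phi_m.
\]
Hence $\Phi_{m+1}(x)\le4C_R\Phi_m(x)$.
\end{proof}

The following lemma turns additive errors on single blocks into a multiplicative error on their product. Let $A$ be at least the constant of Lemma \ref{harnack_lemma}, define $K$ by $e^K=4A^3$, and for an integer $n\ge1$ put
\begin{equation}\label{final_weight}
W(y)=\exp\left(K\min\left(|y|/r,\,n\right)\right),\qquad E=r^{-D}/W.
\end{equation}

\begin{lemma}\label{transfer_lemma}
Given $M_1\ge1$ there is $\epsilon_1>0$ as follows. Suppose that (\ref{near_gaussian}) holds, that $\|\varphi\|_{1,W}\le M_1$ and that $\psi\le M_1E$. Let $\nu$ be a probability measure, let $f_1,\dots,f_n$ be continuous probability densities, and let $0<\epsilon,\epsilon'\le\epsilon_1$. Assume that
\begin{enumerate}
\item[a.] $|\varphi\nu-\varphi^2|\le\epsilon E$;
\item[b.] $|f_1-\Phi_1|\le\epsilon'E$, and $|f_l-f_{l-1}\nu|\le\epsilon'e^{-Kl}E$ for $2\le l\le n$;
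\item[c.] $f_l\ge A^{-l}r^{-D}$ on $B(lr)$ for $1\le l\le n$.
\end{enumerate}
Then for $|x|\le3nr$,
\[
f_n(x)=\Phi_n(x)\exp\left(O(\epsilon'+n\epsilon)\right).
\]
Both $\epsilon_1$ and the implied constant depend only on $A$ and $M_1$.
\end{lemma}

\begin{proof}
Put $\theta=Ae^{-K}=(2A)^{-2}$, $\eta=e^{-Kn}r^{-D}$ and $a_m=\Phi_m(x)$. By Lemma \ref{harnack_lemma},
\begin{equation}\label{a_bounds}
a_{m+1}\le Aa_m\quad(m\ge n/2),\qquad\eta\le\theta^na_m\quad(n/2\le m\le n).
\end{equation}
On the shell $ir\le|y|<(i+1)r$ with $i<n$, one has $E\le e^{-Ki}r^{-D}$, while $E=\eta$ for $|y|\ge nr$. So for every $l\ge1$, Lemma \ref{harnack_lemma} gives
\begin{equation}\label{domination}
E\le\eta+A^l\sum_{i\ge0}\theta^i\varphi^{l+i},\qquad E\le\eta+A^l\sum_{i\ge0}\theta^i\Phi_{l+i}.
\end{equation}
The $i$th term is needed only on the $i$th shell.

For $0\le j<m$ define
\[
H_j(m)=\Phi_{m-j}\nu^j(x),\qquad H_j^*(m)=\max_{i\ge0}\,(2A)^{-i}H_j(m+i).
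\]
The maximum exists because $H_j\le\|\psi\|_\infty$. For $m\ge j+2$, hypothesis a.\ and (\ref{domination}) with $l=2$ give
\begin{equation}\label{one_step}
|H_{j+1}(m)-H_j(m)|\le\epsilon\,\Phi_{m-j-2}E\nu^j(x)\le2A^2\epsilon\left(H_j^*(m)+\eta\right).
\end{equation}
Since $H_j^*(m+i)\le(2A)^iH_j^*(m)$, the right side also bounds $|H_{j+1}^*(m)-H_j^*(m)|$. By (\ref{a_bounds}), $H_0^*(m)=a_m$ for $m\ge n/2$. Let $S=\exp(4A^2n\epsilon)$, and assume $2A^2\epsilon_1\le\frac12$. Iterating, for $m\ge n/2$ and $j<\min(m,n)$,
\begin{equation}\label{maximal}
S^{-1}(a_m+\eta)\le H_j^*(m)+\eta\le S(a_m+\eta).
\end{equation}

Summing (\ref{one_step}) shows that $\Phi_1\nu^{n-1}(x)=a_n(1+O(n\epsilon S))$. By (\ref{domination}) and (\ref{maximal}), $E\nu^{n-l}(x)\le4A^lSa_n$ for $1\le l\le n$. Hypothesis b.\ therefore gives
\begin{equation}\label{telescoping}
|f_n(x)-f_l\nu^{n-l}(x)|\le4\epsilon'Sa_n\sum_{i>l}\theta^i\le\epsilon'\theta^lSa_n.
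\end{equation}
Taking $l=1$ and using the first part of b.,
\[
f_n(x)=a_n\left(1+O\left((\epsilon'+n\epsilon)S\right)\right).
\]
This proves the upper bound of the lemma. It also proves the lower bound if $n\epsilon\le c_3$, for a small constant $c_3$ and small $\epsilon_1$.

Suppose now that $n\epsilon>c_3$, so that constant factors may be absorbed in $e^{O(n\epsilon)}$. Let $l=\lceil\Lambda n\epsilon\rceil$, where $\Lambda$ is a large constant. Take $\epsilon_1$ so small in terms of $\Lambda$ that $l\le n/2$ and $S\le2^n$. Put $j=n-l$ and $a=a_{j+1}$. By (\ref{a_bounds}) and (\ref{maximal}), $H_j^*(j+1)\ge a/(2S)$. If the maximum is attained at $i$, then
\[
(2A)^i\frac a{2S}\le H_j(j+1+i)\le S(a_{j+1+i}+\eta)\le2SA^ia.
\]
Thus $2^i\le4S^2$, and $i=O(n\epsilon)$. As $\Phi_{i+1}\le M_1^{i+2}E$, the left inequality implies
\begin{equation}\label{E_lower}
E\nu^j(x)\ge e^{-C_1n\epsilon}a,
\end{equation}
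with $C_1$ independent of $\Lambda$. By (\ref{domination}), the part of $E$ outside $B(lr)$ contributes to $E\nu^j(x)$ at most
\[
\eta+A\sum_{i\ge l}\theta^iH_j(j+1+i)\ll2^{-l}Sa.
\]
For $\Lambda$ large this is less than half the right side of (\ref{E_lower}). On $B(lr)$ one has $f_l\ge A^{-l}E$ by c., and $a\ge A^{-l}a_n$ by (\ref{a_bounds}). Hence
\[
f_l\nu^j(x)\ge\tfrac12A^{-2l}e^{-C_1n\epsilon}a_n.
\]
The error in (\ref{telescoping}) is at most $4^{-l}A^{-2l}Sa_n$, which is less than half of this lower bound for $\Lambda$ large. Since $l=O(n\epsilon)$, it follows that $f_n(x)\ge e^{-O(n\epsilon)}a_n$.
\end{proof}

\section{Proof of the theorems}
The last lemma verifies hypothesis c. Its proof uses only unweighted estimates, so $A$ may be fixed before the weight (\ref{final_weight}) is chosen.

\begin{lemma}\label{chain_lemma}
There is a constant $A$ such that, for all large integers $\tau$, all integers $t\in[\tau,2\tau)$ and all $l\ge1$,
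\[
p_{t+l\tau}\ge A^{-l}r^{-D}\quad\text{on }B(lr),\qquad r=\sqrt\tau.
\]
In the setting of Theorem \ref{nonlattice_theorem}, the same holds for $\alpha\mu^{t+l\tau}$.
\end{lemma}

\begin{proof}
Fix $b\ge1$ with $b\meas B(r)\ge2r^D$ for all $r\ge1$. It suffices to prove that, for some constant $A_2\ge1$ and all $m\ge\tau$,
\[
p_m\ge bA_2^{-m/\tau}r^{-D}\quad\text{on }B\left((m/\tau+2)r\right).
\]
For $m<2\tau$ this follows from Lemma \ref{block_lemma} and (\ref{gaussian}), which fixes $A_2$. For $m\ge2\tau$, write $m=m_1+m_2$ with $m_1=\lfloor m/2\rfloor$. A point $y$ of the ball factors as $y_1y_2$ with $|y_i|\le(m_i/\tau+1)r$. Integrating over $y_1B(r)$ and using induction gives $p_{m_1}p_{m_2}(y)\ge2bA_2^{-m/\tau}r^{-D}$. By (\ref{semigroup}), $p_m(y)$ differs from $p_{m_1}p_{m_2}(y)$ by $O(e^{-cm})$, which is less than half of this bound when $\tau$ is large.

For the second claim, Lemma \ref{nonlattice_lemma} gives $\alpha\mu^m\gg r^{-D}$ on $B(3r)$ for $\tau\le m\le3\tau$. This settles $l=1$. Since $\supp\alpha\subset B(r/2)$ for large $\tau$, it also gives $\mu^\tau(B(r)y_2)\gg1$ for $|y_2|\le2r$. Any $y\in B((l+1)r)$ factors as $y_1y_2$ with $|y_1|\le(l-1)r$ and $|y_2|\le2r$, and then $yz^{-1}\in B(lr)$ for all $z\in B(r)y_2$. The claim follows by induction on $l$.
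\end{proof}

Fix $A$ as in Lemmas \ref{harnack_lemma} and \ref{chain_lemma}; this fixes $K$. Given $x\in\cZ_N(c)$, set
\[
\lambda^2=2+\frac{|x|^2}N,\qquad\tau=\left\lfloor\frac N{\lambda^2}\right\rfloor,\qquad n=\left\lfloor\frac N\tau\right\rfloor-1,\qquad t=N-n\tau,
\]
and let $W$ be given by (\ref{final_weight}). Provided that $\tau\ge1$, one has $\tau\le t<2\tau$, $1\le n\le2\lambda^2$ and $|x|\le(N/\tau)r\le3nr$.

If $|x|^2\le2N$, then $\tau\ge\lfloor N/4\rfloor$ and $W\le e^{8K}$. Otherwise, by concavity,
\[
\frac{|x|^2}N\le2c\,\omega(|x|)\le2c\,\omega(1)|x|,
\]
so that $N/\lambda^2\ge(8c^2\omega(1)^2)^{-1}$. In this case also
\[
\log W(y)\le4K\frac{|x|^2}N\min\left(\frac{|y|}{|x|},1\right)\le8Kc\,\omega(|y|).
\]
Take $c\le(32KQ)^{-1}$. In both cases $W^4$ is then an $(M,\tau)$-weight, with $M$ independent of $x$, $N$ and $c$. Moreover, $\tau$ exceeds any given constant once $c$ is small and $N$ is large.

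\begin{proof}[Proof of Theorem \ref{main_theorem}]
Apply Lemma \ref{transfer_lemma} with
\[
\varphi=u_\tau,\qquad\psi=u_t,\qquad\nu=\mu^\tau,\qquad f_l=p_{t+l\tau},
\]
so that $\Phi_n=u_N$ and $f_n=p_N$. By (\ref{gaussian}), $M_1=O(1)$. Since $\varphi\nu-\varphi^2=\sum_{\tau<j\le2\tau}\Gamma_j\mu^{2\tau-j}$, Lemma \ref{moment_lemma} gives a.\ with $\epsilon=O(\tau^{-1/2})$. Lemma \ref{block_lemma} gives the first part of b.\ with $\epsilon'=O(\tau^{-1/2})$. Next, $f_l-f_{l-1}\nu$ is a sum of terms $\Delta_i\mu^j$ with distinct $i>l\tau$ and with $j<\tau$. For $\tau$ large, Lemma \ref{smoothing_lemma} yields
\begin{equation}\label{later_blocks}
\|f_l-f_{l-1}\nu\|_{\infty,W}\ll e^{-c_2l\tau/2},
\end{equation}
which is smaller than $e^{-Kl}$ times any fixed power of $\tau^{-1}$. This gives the rest of b., and c.\ is Lemma \ref{chain_lemma}. Finally,
\[
\epsilon'+n\epsilon\ll\frac{\lambda^3}{\sqrt N}\ll\frac1{\sqrt N}+\frac{|x|^3}{N^2},
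\]
which proves (\ref{relative}).

The second part of (\ref{additive}) is Lemma \ref{block_lemma} with $W=1$. For the first part, the translates are sorted by height, as in \cite{H19}. Identify $G$ with $\bR^q$ by the logarithm. Then $P(x)=gxh$ is a polynomial map of degree at most $s$; let $\Ht(P)$ be the largest absolute value of its coefficients. Put $\delta=e^{-\gamma N}$ and $R=\delta^{-a}$, with $a>0$ small. Both $\mu^N$ and $p_N$ have mass $O(N/R)$ outside $B(R)$. Also $\|zx-x\|\ll\delta R^{O(1)}$ for $x\in B(R)$ and $z\in\supp\sigma_N$. Hence, for any bounded Lipschitz $F$ and any polynomial map $P'$ of degree at most $s$ and height at most $\delta^{-1/2}$,
\begin{equation}\label{small_height}
|\langle F\circ P',\mu^N-p_N\rangle|\ll_F\delta^{1/2}R^{O(1)}+N/R\ll e^{-cN}.
\end{equation}
This settles the case $\Ht(P)\le\delta^{-1/2}$.

Otherwise let $P'=\delta^{-1/2}P/\Ht(P)$. Choose a compactly supported Lipschitz $F\ge0$ equal to $\|f\|_\infty$ on a Euclidean ball about 0 containing $\supp f$. Then $|f\circ P|\le F\circ P'$. By \cite{CW01} Theorem 2, any polynomial map $P_0$ of degree at most $s$ satisfies
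\[
\meas\left\{x\in[-1,1]^q:\|P_0(x)\|\le v\right\}\ll\left(v/\Ht(P_0)\right)^{1/s}.
\]
Rescaling to a cube containing $B(R)$, and using $\|p_N\|_\infty\ll1$,
\[
\langle F\circ P',p_N\rangle\ll_fR^{O(1)}\delta^{1/(2s)}+N/R\ll e^{-cN}.
\]
By (\ref{small_height}) the same bound holds for $\mu^N$. So both integrals in (\ref{additive}) are $O_f(e^{-cN})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series_theorem}]
The two measures have the same heat kernel. Take $\varphi=p_\tau'$ and $\psi=p_t'$. For large $\tau$, Lemmas \ref{moment_lemma} and \ref{block_lemma} give (\ref{near_gaussian}) and $M_1=O(1)$. Let $\nu=\mu^\tau$ and $f_l=p_{t+l\tau}$. Then
\begin{align*}
\varphi\nu-\varphi^2&=(p_\tau'-p_\tau)\mu^\tau+(p_\tau\mu^\tau-p_{2\tau})+(p_{2\tau}-p_{2\tau}')+(p_{2\tau}'-p_\tau'p_\tau'),\\
f_1-\Phi_1&=(p_{t+\tau}-p_{t+\tau}')+(p_{t+\tau}'-p_t'p_\tau').
\end{align*}
By Lemma \ref{higher_lemma}, (\ref{semigroup}) and (\ref{later_blocks}), Lemma \ref{transfer_lemma} applies with $\epsilon=\epsilon'=O(\tau^{-(k-1)/2})$. It applies equally to $\nu=\mu'^\tau$ and $f_l=p'_{t+l\tau}$, with the same $\varphi$ and $\psi$. Thus both $p_N(x)$ and $p_N'(x)$ equal $\Phi_n(x)\exp(O(n\tau^{-(k-1)/2}))$. Since $n\tau^{-(k-1)/2}\ll\lambda^{k+1}N^{-(k-1)/2}$, the theorem follows.
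\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlattice_theorem}]
Take $\varphi=u_\tau$, $\psi=u_t$, $\nu=\mu^\tau$ and $f_l=\alpha\mu^{t+l\tau}$. Hypothesis a.\ holds with $\epsilon=O(\tau^{-1/2})$, since Lemma \ref{moment_lemma} does not use Cram\'er's condition. Here $f_l=f_{l-1}\nu$, so Lemma \ref{nonlattice_lemma} gives b., with $\epsilon'\to0$ as $\tau\to\infty$. Lemma \ref{chain_lemma} gives c. Hence
\[
\alpha\mu^N(x)=u_N(x)\exp\left(O\left(\epsilon'+\lambda^3/\sqrt N\right)\right).
\]
If $|x|\le N^{2/3}$, then $\tau\gg N^{2/3}$ and $\epsilon'=o(1)$. Otherwise $\epsilon'\ll1\le|x|^3/N^2$.
\end{proof}

\subsection{Sharpness}\label{sharpness_section}
Let $\mu$ satisfy i.--iii.\ with $\omega=0$.

\emph{The range $o(N^{2/3})$.} Suppose that $\mu$ has an exponential moment, and that a homomorphism $\ell:G\to\bR$ has $\int\ell^2d\mu=1$ and $\int\ell^3d\mu=m_3\ne0$. Fix $b>0$. Apply (\ref{moment_bound}) with $W=e^{|x|/\sqrt\tau}$ and $\tau$ a large multiple of $N^{2/3}$. This shows that $p_N$, like $u_N$, has mass $O(\exp(-c(b)N^{1/3}))$ outside $B(bN^{2/3})$. For small $b'>0$, this is negligible compared with the $u_N$ mass of $\{\ell\ge b'N^{2/3}\}$. By Cram\'er's theorem \cite{IL71}, the ratio of the $p_N$ and $u_N$ masses of that set tends to $\exp(m_3b'^3/6)\ne1$. So $p_N/u_N$ does not tend to 1 uniformly on $B(bN^{2/3})$.

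\emph{The moment condition.} Suppose that the estimate in (\ref{relative}) holds in the range (\ref{linnik}). After decreasing $c$, (\ref{gaussian}) gives $p_N(x)\ll e^{-c'|x|^2/N}$ there. Let $R=\frac c3N^{1/(2-\beta)}$. For large $N$ one has $\mu^{N-1}(B(R/3))\ge\frac12$, by (\ref{additive}). Considering the last step of the walk,
\[
\mu\{R\le|y|\le2R\}\le2\int_{R/2\le|x|\le3R}p_N(x)\,dx\ll e^{-c''R^\beta}.
\]
Hence $\int e^{a|x|^\beta}d\mu<\infty$ for some $a>0$.

\emph{The smoothing scale.} Cram\'er's condition allows $\mu$ to have an atom, say of mass $a$. Then $\|p_N\|_\infty\gg a^Ne^{q\gamma N}$, so (\ref{additive}) fails for large $\gamma$.

\end{document}
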